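\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{A proof of chaos and of Feigenbaum cascades\\ in a storage-ring free electron laser oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pass-to-pass model of a storage-ring Free Electron Laser (FEL) with modulated detuning is studied analytically, keeping the whole longitudinal profile of the light. For strong modulation and many passes per period, its stroboscopic attractor is proved to have dimension at most $1+o(1)$. Positive entropy and a positive Lyapunov exponent are established on a whole interval of amplitudes. Near the extinction of the laser, the dynamics converges to the map $z\mapsto\lambda z+e^{\nu-z}$. Complete period-doubling cascades with Feigenbaum's ratio, and type-I intermittence, follow for the infinite-dimensional model itself.
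\end{abstract}

\section{Introduction}

Periodically driven systems often reach chaos by the same routes as one-dimensional maps, even when they have infinitely many degrees of freedom. Lasers provide many examples. Pulse-to-pulse maps describe modulated class-B lasers \cite{SE}, regenerative amplifiers \cite{Dorring} and Q-switched lasers \cite{Tarra}, starting from rate equations with a few variables. A storage-ring FEL is harder to reduce, because its state includes the longitudinal distribution of the light.

The macropulses of this laser were described by Elleaume \cite{Elleaume}, and Billardon observed chaos under an external modulation \cite{Billardon}. A model that resolves the pulse profile and includes the detuning between light and electrons was then simulated \cite{DN03}. For constant detuning, the Hopf bifurcation \cite{DN04} and the role of advection and noise \cite{Bielawski} have been analysed, and the analogy with actively mode-locked lasers has been tested \cite{Bruni11}.

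The closest work is that of Bruni, Bachelard, Garzella, Orlandi and Couprie \cite{Bruni}, who modulated the detuning of the Super-ACO FEL. From time series they estimated an embedding dimension of three and a positive Lyapunov exponent. In simulations they found the first period doublings and intermittent bursts, and they noted a resemblance to the logistic map. To our knowledge, none of these properties has been proved for the model.

Here we prove sharper forms of all of them, for strong modulation and a large number $N$ of passes per half period.
\begin{itemize}
\item One variable, the energy spread, determines the stroboscopic dynamics up to an exponentially small error. The attractor has dimension at most $1+O(N^{-1/2})$ (Theorem \ref{T1}).
\item On an interval of amplitudes that does not shrink with $N$, every sequence of macropulse spacings up to a given length occurs. This gives lower bounds on the entropy and on a Lyapunov exponent, which approach $\ln2$ per half period (Theorem \ref{T2}).
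\item Near extinction the return map has an explicit limit (Theorem \ref{T3}). The model has infinite cascades with ratio $4.669\ldots$ (Theorem \ref{T4}) and type-I intermittence (Theorem \ref{T5}).
\end{itemize}

\section{FEL temporal dynamics}

Let $y_n(\tau)\ge0$ be the light distribution at pass $n$, with $\tau$ in units of the initial bunch length $\sigma_\tau$. Let $I_n=\int y_n\,d\tau=\|y_n\|$ be the intensity and $\Sigma_n\ge0$ the normalized energy spread. The model of \cite{DN03,Bruni} is
\begin{subequations}\label{model}
\begin{align}
\Sigma_n&=\Sigma_{n-1}+\gamma(I_{n-1}-\Sigma_{n-1}),\\
y_n(\tau)&=e^{h(\Sigma_n,\tau-x_n)}y_{n-1}(\tau)+i_s\,S(\Sigma_n,\tau-x_{n-1}),
\end{align}
\end{subequations}
where
\[
S(\Sigma,u)=\exp\frac{-u^2}{2(1+\beta\Sigma)},\qquad
h(\Sigma,u)=\ln\big\{(1-L)[1+G_0r^{-\Sigma}S(\Sigma,u)]\big\},\qquad r=\frac{G_0}{L}.
\]
Here $G_0$ is the gain, $L$ the losses and $i_s$ the spontaneous emission. The rate $\gamma=2T_0/\tau_s$ is set by the bunch spacing $T_0$ and the damping time $\tau_s$. The coefficient $\beta$ describes bunch lengthening: $\beta=\sigma_e^2/\sigma_0^2-1$ if the length follows the energy spread, and $\beta=0$ if it is fixed. We assume $0\le\beta\le1$ and $(1-L)(1+G_0)>1$.

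The detuning is $a\sin2\pi ft$, and we take $N=1/(2fT_0)$ to be an integer. Summing the delays and shifting the origins of $n$ and $\tau$ gives the position of the bunch relative to the light,
\[
x_n=X\sin\frac{\pi(n+\varphi)}{N},\qquad X=\frac{a}{2\sigma_\tau\sin(\pi/2N)},\qquad0\le\varphi<1 .
\]
Since $x_{n+N}=-x_n$, the dynamics is generated by the half-period map
\[
P:(\Sigma_0,y_0(\tau))\mapsto(\Sigma_N,y_N(-\tau)).
\]
We write
\[
\gamma=\Gamma/N,\qquad\Gamma=1/(f\tau_s),\qquad\lambda=e^{-\Gamma},\qquad i_s=e^{-bN}.
\]
Throughout, $G_0,L,\beta,\Gamma,b$ are fixed and $N$ is large. The letters $c,C$ denote positive constants independent of $N$. For orientation, the simulations of the route to chaos in \cite{Bruni} have $N\approx1.3\times10^4$, $\Gamma\approx0.35$, $b\approx1.6\times10^{-3}$ and $X\approx a/(26\ \mathrm{fs})$.

For a given history of $\Sigma$, the equation for the light is linear. With $S_m=S(\Sigma_m,\tau-x_{m-1})$,
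\begin{equation}\label{duh}
y_n=y_0e^{H(0,n)}+i_s\sum_{m=1}^nS_me^{H(m,n)},\qquad H(m,n)=\sum_{j=m+1}^nh(\Sigma_j,\tau-x_j).
\end{equation}
Viewing $\Sigma$ as a step function of $t=n/N$, we have $H(m,n)=NE[\Sigma](\tau,m/N,n/N)+O(1)$, where
\[
E[\Sigma](\tau,t',t'')=\int_{t'}^{t''}h(\Sigma(t),\tau-X\sin\pi t)\,dt,\qquad0\le t'\le t''\le1 .
\]
We call $E$ the exponent of the triple $(\tau,t',t'')$. Spontaneous emission grows into a macropulse when an exponent reaches $b$.

Where $h\ge0$ we have $G_0r^{-\Sigma}S>L$, hence $u^2/[2(1+\beta\Sigma)]<\ln r$. As $\beta\le1$, this gives
\begin{equation}\label{mono}
\partial_\Sigma h<0\quad\text{wherever }h\ge0 .
\end{equation}
So $h_+=\max(h,0)$ is non-increasing in $\Sigma$. It vanishes for $|u|\ge\rho$, where $h(0,\rho)=0$. For a constant history $\Sigma\equiv s$, let $A(X,s)$ be the largest exponent. The best amplification takes place at a turning point of the bunch.

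\begin{lemma}\label{L1}
Let $X>2\rho$ and $A(X,s)>0$. The maximum is attained at a single triple $(\tau_*,t_0,t_1)$, along which $h\ge0$. The function $A$ is strictly decreasing in $s$, and is $C^1$ in $X$ with $\partial_XA<0$. Moreover $cX^{-1/2}\le A(X,0)\le CX^{-1/2}$.
\end{lemma}

\begin{proof}
Put $q=G_0r^{-s}S$ and differentiate with respect to $\tilde u=u/\sqrt{1+\beta s}$. Where $h>0$,
\[
hh''-h'^2=-\frac{hq}{1+q}-\frac{\tilde u^2q(q-h)}{(1+q)^2}<0,
\]
because $h<q$. Thus $h_+(s,\cdot)$ is log-concave, with support $[-\rho_s,\rho_s]$ and $\rho_s\le\rho$.

Every exponent at position $\tau$ is at most
\[
\alpha(\tau)=\int_0^1h_+(s,\tau-X\sin\pi t)\,dt=\frac2\pi\int_0^X\frac{h_+(s,\tau-x)}{\sqrt{X^2-x^2}}\,dx .
\]
The convolution of a log-concave density with a unimodal one is unimodal \cite{Ibragimov}, so $\alpha$ is unimodal. It is strictly increasing on $(-\rho_s,X-\rho_s]$. It is analytic and non-constant on $(X-\rho_s,X+\rho_s)$, and zero beyond. It therefore has a single maximum $\tau_*\ge X-\rho_s$. At this position the times with $h\ge0$ form one interval $[t_0,t_1]$, so the bound $\alpha(\tau_*)$ is attained by exactly one triple.

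Monotonicity in $s$ follows from \eqref{mono}. Since the maximizer is unique, $\partial_XA$ equals $\partial_XE$ at that triple. Put $u=\tau_*-X\sin\pi t$. The condition $\partial_\tau E=\int\partial_uh\,dt=0$ gives
\[
\partial_XA=\frac1X\int_{t_0}^{t_1}u\,\partial_uh\,dt<0 .
\]
Finally, the bunch spends a time at most $CX^{-1/2}$ in any interval of length $2\rho$, and a time at least $cX^{-1/2}$ within $\rho/2$ of $X$.
\end{proof}

For small $b$ the equation
\begin{equation}\label{ext}
A(X_*,0)=b
\end{equation}
thus defines an extinction amplitude $X_*$, of order $b^{-2}$.

At mid-sweep the bunch moves too fast to sustain lasing, and the cavity empties. This loss of memory is the source of the low dimension.

\begin{lemma}\label{L2}
There are constants $b_1<L$, $C_0$ and $C_1$, depending only on $G_0$ and $L$, with the following property. Let $b<b_1$ and $X\ge C_1/b$. For large $N$, every solution enters a closed convex set $\mathcal D$ with $P(\mathcal D)\subset\mathcal D$, on which $\|y\|\le e^{-3bN/4}$. The set $\mathcal D$ contains all non-negative states with $\Sigma\le2$ that obey this bound. For solutions starting in $\mathcal D$, all $\tau$ and $0\le n\le N$,
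\begin{gather}
\Sigma_n\le C_0,\qquad\gamma I_n\le C_0,\qquad\gamma\sum_{j<N}I_j\le C_0(1+\Gamma),\label{apriori}\\
H(0,n)\le bN/8,\qquad H(n,N)\le bN/8,\qquad H(0,N)\le-LN/2 .\label{mem}
\end{gather}
\end{lemma}

\begin{proof}
Let $W=\gamma I+\Pi(\Sigma)$, with the convex function $\Pi=L\Sigma/2+G_0r^{-\Sigma}/\ln r$. We have
\begin{align*}
I_n-I_{n-1}&\le(G_0r^{-\Sigma_n}-L)I_{n-1}+3i_s(1+\Sigma_n),\\
\Pi(\Sigma_n)-\Pi(\Sigma_{n-1})&\le\gamma\,(L/2-G_0r^{-\Sigma_n})(I_{n-1}-\Sigma_{n-1}).
\end{align*}
The gain terms in $I_{n-1}$ cancel in $W$. The term $r^{-\Sigma_n}\Sigma_{n-1}$ is bounded, since $\Sigma_n\ge\Sigma_{n-1}/2$. For large $N$ we obtain
\[
W_n-W_{n-1}\le\gamma\big[C-\tfrac L4(I_{n-1}+\Sigma_{n-1})\big]\le\gamma\big[C'-\tfrac12W_{n-1}\big].
\]
So $\{W\le W_*\}$ is invariant and absorbing for a large constant $W_*$. This gives the first two bounds in \eqref{apriori}. The third follows by summing (\ref{model}a).

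For $\Sigma\le C_0$ we have $h\le-L+\bar G(u)$, with $\bar G=G_0e^{-u^2/2(1+C_0)}$. Uniformly in $\tau$, the sum of $\bar G(\tau-x_j)$ over a half period is at most $C(NX^{-1/2}+1)$. Over its first or last sixth, where the speed of the bunch is of order $X$, the sum is at most $C(N/X+1)$.

For $n\le N/6$ this gives $H(0,n)\le C(N/X+1)\le bN/8$, if $C_1$ is large. For $n\ge N/6$ it gives $H(0,n)\le-Ln+C(NX^{-1/2}+1)\le-Ln/2$, if $b_1$ is small. The bound on $H(n,N)$ is symmetric.

By \eqref{duh}, $\|y_N\|\le e^{-LN/2}\|y_0\|+CNe^{-7bN/8}$. We may therefore take $\mathcal D=\{W\le W_*,\ \|y\|\le e^{-3bN/4}\}$.
\end{proof}

From now on $b<b_1$, with $b_1$ so small that $2\rho<C_1/b<X_*$. The range $C_1/b\le X<X_*$ extends from order $b^{-1}$ to order $b^{-2}$, and includes fully saturated macropulses. We use the scaled field $v=e^{bN/2}y$ and the norm $\max(|\Sigma|,\|v\|)$.

\section{Characterization of the chaos}

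We begin with the number of variables needed to describe the dynamics. Let $\Phi(\Sigma)$ be the first component of $P(\Sigma,0)$, that is, the response of a cavity that starts empty.

\begin{theorem}\label{T1}
Let $X\ge C_1/b$. For large $N$, the map $P$ has a compact attractor $\mathcal A$ that attracts every solution. Its upper box dimension is at most $1+CN^{-1/2}$. On $\mathcal D$,
\[
|\Sigma_N-\Phi(\Sigma_0)|\le\sqrt{i_s}.
\]
\end{theorem}

\begin{proof}
The main point is that a saturated macropulse amplifies perturbations by at most $e^{C\sqrt N}$, which is much less than the loss of memory.

Differentiate \eqref{duh} with respect to $\Sigma_j$. The derivative of $h$ is bounded and all terms are positive, so it contributes at most $Cy_n$. The derivative of $S_j$ also contributes at most $Cy_n$ for $|\tau|\le X+\rho$. For larger $|\tau|$ there is no amplification, and it contributes at most $Ci_s$ in norm. A first variation therefore satisfies
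\begin{equation}\label{var}
\|dy_n\|\le\sup_\tau e^{H(0,n)}\|dy_0\|+C(I_n+i_s)Q_n,\qquad Q_n=\sum_{j=1}^n|d\Sigma_j| .
\end{equation}
Put $D_n=|d\Sigma_n|+Q_n/\sqrt N$. From (\ref{model}a) and \eqref{mem},
\[
D_{n+1}\le(1+N^{-1/2})\Big\{\big[1+C\sqrt N\gamma(I_n+1)\big]D_n+\gamma e^{-3bN/8}\|dv_0\|\Big\}.
\]
By \eqref{apriori}, $D_N\le e^{C\sqrt N}(|d\Sigma_0|+e^{-3bN/8}\|dv_0\|)$. At $n=N$, \eqref{var} gives
\[
\|dv_N\|\le e^{-LN/2}\|dv_0\|+C\sqrt Ne^{-bN/4}D_N .
\]
Since $\mathcal D$ is convex, any two of its points satisfy
\begin{equation}\label{lip}
\|P(\Sigma,v)-P(\Sigma',v')\|\le\Lambda|\Sigma-\Sigma'|+\vartheta\|v-v'\|,\qquad\Lambda=e^{C\sqrt N},\quad\vartheta=e^{-bN/4}.
\end{equation}
Taking $\Sigma'=\Sigma$ and $v'=0$ gives the last statement, because $\|v\|\le e^{-bN/4}$.

A subset of $\mathcal D$ of diameter $d$ can be cut into $\lceil1/\vartheta\rceil$ slices of width $\vartheta d$ in $\Sigma$. By \eqref{lip}, the image of each slice has diameter at most $(\Lambda+1)\vartheta d$. Hence $P^k(\mathcal D)$ is covered by $\lceil1/\vartheta\rceil^k$ sets of diameter $C[(\Lambda+1)\vartheta]^k$. It follows that $\mathcal A=\bigcap_k\overline{P^k(\mathcal D)}$ is compact and attracting, and that
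\[
\dim\mathcal A\le\frac{\ln\lceil1/\vartheta\rceil}{-\ln[(\Lambda+1)\vartheta]}=1+O(N^{-1/2}).\qedhere
\]
\end{proof}

Adding the phase of the modulation gives an object of dimension at most $2+o(1)$. This is consistent with the three-dimensional embedding found in \cite{Bruni}.

We turn to the sensitivity to initial conditions. Without light, the energy spread decays as $\Sigma e^{-\Gamma t}$. Let $B(X,\Sigma)$ be the largest exponent for this history. For $X<X_*$, define the firing threshold $\Sigma_c(X)>0$ as the largest root of
\[
B(X,\Sigma_c)=b .
\]
There is no gain for $\Sigma\ge1$, so $\lambda\Sigma_c<1$. Also $B(X,\Sigma)\le A(X,\lambda\Sigma)$, so Lemma \ref{L1} gives $\Sigma_c\to0$ as $X\to X_*$.

For $M\ge2$, let $\ell_M>1$ solve $\ell^{-1}+\dots+\ell^{-M}=1$. Thus $\ell_2$ is the golden ratio, and $\ell_M\to2$.

\begin{theorem}\label{T2}
Fix $M\ge2$ and $\Gamma_0>0$. There is $\eta>0$ such that, if
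\begin{equation}\label{crit}
\Gamma\le\Gamma_0,\qquad C_1/b\le X<X_*,\qquad\Gamma\Sigma_c(X)\le\eta,
\end{equation}
then the following holds for large $N$.
\begin{enumerate}
\item Every sequence with values in $\{1,\dots,M\}$ occurs on $\mathcal A$ as the sequence of spacings, counted in half periods, between the half periods that contain a macropulse.
\item The topological entropy of $P$ on $\mathcal A$ is at least $\ln\ell_M$.
\item Some ergodic invariant measure on $\mathcal A$ has largest Lyapunov exponent at least $\ln\ell_M$, that is, $2f\ln\ell_M$ per unit time.
\end{enumerate}
\end{theorem}

For every $\Gamma$, condition \eqref{crit} holds on an interval of amplitudes just below $X_*$, independent of $N$. For small $\Gamma$ it holds on the whole range $C_1/b\le X<X_*$. The mechanism is an overshoot, reminiscent of grazing impacts \cite{Nordmark}: a small excess over threshold produces a much larger jump of $\Sigma$.

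\begin{proof}
All estimates below are uniform in the initial field, for states in $\mathcal D$.

\emph{Step 1: no pulse above $\Sigma_c$.} Let $\lambda^{-1/3}\Sigma_c\le\Sigma_0\le2$, so that $B(X,\Sigma_0)<b$. As long as the intensity is exponentially small, $\Sigma_n$ follows the free decay up to $o(1)$. All exponents up to that time are then at most $b-c$, and by \eqref{duh} and \eqref{mem} the next intensity is exponentially small too. By induction,
\begin{equation}\label{quiet}
\Sigma_N=\lambda\Sigma_0+o(1).
\end{equation}

\emph{Step 2: overshoot.} We claim that, for small $\eta$,
\begin{equation}\label{over}
\Sigma_0=\lambda^{1/3}\Sigma_c\quad\Longrightarrow\quad\Sigma_N>\lambda^{-M}\Sigma_c .
\end{equation}
Suppose not. Since $\Sigma_{n+1}\ge(1-\gamma)\Sigma_n$, all the $\Sigma_n$ lie between $\lambda^2\Sigma_c$ and $\lambda^{-M-2}\Sigma_c$. They are thus within $C\Gamma\Sigma_c$ of $\Sigma_c$. In this step the constants are uniform under \eqref{crit} and independent of $\eta$.

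Let $s(X)$ solve $A(X,s)=b$, and let $(\tau_*,t_0,t_1)$ be its maximizer. Since $|A(X,\Sigma_c)-b|\le C\Gamma\Sigma_c$, the difference $\Sigma_c-s(X)$ tends uniformly to zero with $\eta$. Fix a small $\varepsilon>0$. By Lemma \ref{L1} and compactness, there is $c(\varepsilon)>0$ such that, for $\eta$ small, every triple with exponent above $b-c(\varepsilon)$ lies within $\varepsilon$ of $(\tau_*,t_0,t_1)$. This applies to the actual history and to the free decay from $\Sigma_c$.

In particular, the intensity is exponentially small until $t_1-\varepsilon$. Up to that time,
\[
\Sigma(t)=\lambda^{1/3}\Sigma_ce^{-\Gamma t}+o(1).
\]
Now take a triple that attains $B(X,\Sigma_c)=b$. It is within $\varepsilon$ of the maximizer, so $\partial_\Sigma h\le-c$ along it by \eqref{mono}. Its duration is at least $b/G_0$.

Compare the actual history with $\Sigma_ce^{-\Gamma t}$ along this triple. Before $t_1-\varepsilon$ it is lower by at least $c\Gamma\Sigma_c$. During the remaining time, at most $2\varepsilon$, it is higher by at most $C\Gamma\Sigma_c$. The actual exponent is therefore at least
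\[
b+(c-C\varepsilon)\Gamma\Sigma_c+o(1),
\]
which exceeds $b$ if $\varepsilon$ was chosen small. The same is true on an interval of $\tau$ independent of $N$. By \eqref{duh}, some $I_n$ is then exponentially large, contradicting \eqref{apriori}.

\emph{Step 3: symbolic dynamics.} We use the stretching of paths, as in the theory of topological horseshoes \cite{KY,PZ}. Choose $\frac13=e_0<e_1<\dots<e_{M-1}<\frac12$ and set
\[
J_j=\Sigma_c\lambda^{-j}\,[\lambda^{e_j},\lambda^{-e_j}],\qquad0\le j<M .
\]
These intervals are disjoint, and lie in $[0,2]$ for small $\eta$. Say that a path in $\mathcal D$ crosses $J_j$ if its $\Sigma$ coordinate runs from one end of $J_j$ to the other inside $J_j$.

For $j\ge1$, \eqref{quiet} shows that the image of a path crossing $J_j$ contains a path crossing $J_{j-1}$. The upper end of $J_0$ is sent to $\lambda^{2/3}\Sigma_c+o(1)$, below $J_0$. By \eqref{over}, its lower end is sent above $J_{M-1}$. So the image of a path crossing $J_0$ contains paths crossing every $J_j$.

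Nested subpaths now realize every itinerary of the graph with edges $0\to j$ and $j\to j-1$. Taking limits gives orbits on $\mathcal A$ with any such itinerary. Along them, a half period that starts in $J_j$, $j\ge1$, has exponentially small intensity. One that starts in $J_0$ has
\[
\gamma\sum_nI_n\ge(\lambda^{1/3}-\lambda^{2/3})\Sigma_c-o(1),
\]
and contains a macropulse. The graph has exactly one first-return loop at $0$ of each length $1,\dots,M$, so its number of words grows like $\ell_M^k$. This proves the first two statements.

Finally, let $\mathcal J=J_0\times\{0\}$. Distinct words use disjoint parts of $\mathcal J$, so $P^k(\mathcal J)$ has length at least $c\,\ell_M^k$. Hence $\max\|DP^k\|\ge c\,\ell_M^k$ on the compact forward-invariant set $\mathcal A\cup\bigcup_kP^k(\mathcal J)$. For an upper semicontinuous subadditive sequence over a continuous map of a compact metric space, the growth rate of the maximum is attained by an ergodic measure \cite{Schreiber,Morris}. Apply this to $\ln\|DP^k\|$. The measure obtained is invariant, and so is carried by $\mathcal A$.
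\end{proof}

\section{The route to chaos}

We now follow the birth of this chaos as the amplitude is lowered through $X_*$.

\subsection{Dynamical regimes near the extinction amplitude}

Let $(\tau_*,t_0,t_1)$ be the maximizer for $X=X_*$ and $s=0$. Define
\[
\kappa=-\int_{t_0}^{t_1}\partial_\Sigma h(0,\tau_*-X_*\sin\pi t)\,e^{-\Gamma t}dt>0,\qquad A'=\partial_XA(X_*,0)<0 .
\]

\begin{theorem}\label{T3}
There is a sequence $X_N=X_*+O(N^{-1}\ln N)$ with the following property. Put
\[
z=\kappa N\Sigma,\qquad X=X_N-\frac{\nu}{N|A'|}.
\]
For every $Z_0$ and large $N$, the map $P$ extends holomorphically to complex $|z|,|\nu|<Z_0$ and $\|v\|<1$. As $N\to\infty$, it converges uniformly there to $(z,v)\mapsto(\phi_\nu(z),0)$, where
\begin{equation}\label{limit}
\phi_\nu(z)=\lambda z+e^{\nu-z}.
\end{equation}
\end{theorem}

\begin{proof}
With $z_n=\kappa N\Sigma_n$, equation (\ref{model}a) gives
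\begin{equation}\label{zN}
z_N=(1-\gamma)^Nz+\kappa\Gamma\sum_{n<N}(1-\gamma)^{N-1-n}I_n .
\end{equation}
Let $\mathcal E_N(X)$ be the last term, with $I_n$ computed from \eqref{duh} for $\Sigma\equiv0$ and $y_0=0$. It is a sum over $(m,n)$ and an integral over $\tau$ of positive terms. Since the exponents are Lipschitz,
\[
\ln\mathcal E_N(X)=N[A(X,0)-b]+O(\ln N).
\]
As $A'\ne0$, there is $X_N$ as stated with $\mathcal E_N(X_N)=1$. We call the terms of $\mathcal E_N(X_N)$ the reference terms. By Lemma \ref{L1}, those with $(\tau,m/N,n/N)$ outside an $\varepsilon$-neighbourhood of the maximizer have an exponentially small total.

Put $Z=Z_0+3e^{2Z_0}/\lambda$. We show by induction that $|z_n|\le Z$. Suppose this holds up to pass $n$. Then every $H$ up to that pass differs from its reference value by $O(1)$, and $|S_m|\le Ce^{-(\tau-\operatorname{Re}x_{m-1})^2/4}$. The terms outside the neighbourhood therefore remain exponentially small. So does the contribution of $y_0$, by \eqref{mem}. In particular,
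\[
z_j=ze^{-\Gamma j/N}+o(1)\qquad\text{for }j\le N(t_1-\varepsilon).
\]
Inside the neighbourhood, expand $h$ to first order in $\Sigma_j$ and $X-X_N$. By the definitions of $\kappa$ and $A'$,
\begin{equation}\label{tilt}
H-H_{\rm ref}=\nu-z+O(\varepsilon Z)+o(1),
\end{equation}
while $S_m$ changes by a factor $1+o(1)$. The reference terms add up to one, so
\[
|z_{n+1}|\le Z_0+\lambda^{-1}e^{2Z_0+C\varepsilon Z}+o(1)<Z
\]
for small $\varepsilon$. This closes the induction.

All $\Sigma_n$ are thus $O(1/N)$, and $P$ is a composition of holomorphic maps. Inserting \eqref{tilt} into \eqref{zN}, and letting $N\to\infty$ and then $\varepsilon\to0$, gives \eqref{limit}. By \eqref{mem}, $\|v_N\|\le Ce^{-LN/2}+CNe^{-3bN/8}\to0$.
\end{proof}

The shape of the limit depends on the machine only through $\lambda=e^{-1/f\tau_s}$. In the variable $w=e^{\nu-z}$ it is $w\mapsto e^{(1-\lambda)\nu}w^\lambda e^{-w}$, the gamma-Ricker map of population dynamics \cite{Liz}.

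The resemblance to the logistic map can now be made exact. Consider the regimes with one dominant macropulse every $p$ half periods. The critical point of $\phi_\nu$ is $k=\nu+\Gamma$. Let $k_p\sim p\Gamma/(1-\lambda)$ be the large root of
\[
\lambda^{p-1}e^{(1-\lambda)k-\lambda}=k .
\]

\begin{lemma}\label{L3}
Set $z=k+2\xi/(\lambda k_p)$ and $k=k_p+2\mu/[\lambda(1-\lambda)k_p^2]$. In these coordinates $\phi_\nu^p$ is
\[
\xi\mapsto\mu-\xi^2+O(1/p),
\]
uniformly on bounded complex sets.
\end{lemma}

\begin{proof}
Write $z=k+\zeta$ and $\omega=\zeta+e^{-\zeta}-1=\zeta^2/2+O(\zeta^3)$. Since $\phi_\nu(z)=\lambda(z+e^{k-z})$,
\[
\phi_\nu(z)=\lambda(k+1+\omega),\qquad\phi_\nu^2(z)=\lambda e^{(1-\lambda)k-\lambda-\lambda\omega}+O(p).
\]
By induction, for $2\le j<p$ the $j$-th iterate is $k_p\lambda^{j-p}(1+o(1))$. Indeed, such a point has real part at least $k+cp$, so the exponential term in the next step is $O(e^{-cp})$. Hence
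\[
\phi_\nu^p(z)=k_p\exp[(1-\lambda)(k-k_p)-\lambda\omega]+O(e^{-cp})=k+\frac{2}{\lambda k_p}(\mu-\xi^2)+O(p^{-2}).\qedhere
\]
\end{proof}

Take $p$ large and then $N$ large. By Theorem \ref{T3}, Lemma \ref{L3} and Cauchy's estimates, $P^p$ becomes a holomorphic family
\begin{equation}\label{thin}
F_\mu(\xi,v)=(U_\mu(\xi,v),V_\mu(\xi,v)),
\end{equation}
real on real data. After a fixed rescaling, $v$ ranges over the unit ball and $\|V_\mu\|\le\frac12$. Both $U_\mu-(\mu-\xi^2)$ and the \emph{thickness} $\sup\|D_vF_\mu\|$ are as small as we wish for $|\xi|,|\mu|<10$. The parameter $\mu$ is a decreasing affine function of $a$.

Real periodic orbits of $F_\mu$ are physical. They have $\Sigma>0$, and iterating \eqref{duh} backwards expresses $y$ as a convergent series of positive terms.

\subsection{Period-doubling bifurcation}

\begin{theorem}\label{T4}
Let $\Gamma>0$ and $b<b_1$. For every sufficiently large $p$, and then every sufficiently large $N$, there are amplitudes $a_1>a_2>\cdots$ with limit $a_\infty$ such that the following holds. For $a_{j+1}<a<a_j$, the map $P$ has an attracting cycle of period $2^jp$, born at $a_j$ by a supercritical doubling of the preceding one. Moreover $a_j-a_\infty\sim C\delta_F^{-j}$, so that
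\[
\lim_{j\to\infty}\frac{a_{j-1}-a_j}{a_j-a_{j+1}}=\delta_F=4.669\ldots
\]
\end{theorem}

Closeness to the quadratic family gives directly only finitely many doublings. The infinite cascade needs a renormalization of \eqref{thin}. For maps of $\mathbb R^n$ this is due to Collet, Eckmann and Koch \cite{CEK}. We adapt to our Banach space the change of variables that de Carvalho, Lyubich and Martens introduced for H\'enon maps \cite{CLM}.

We use the following one-dimensional results \cite{Lanford,EW,Lyubich}; see also \cite[Sect.~4]{CLM}. Let $\Omega$ be a thin complex neighbourhood of $[-1,1]$. Consider bounded holomorphic functions $\psi$ on $\Omega$ with $\psi(0)=1$ and $\psi'(0)=0$, and set $R\psi(\xi)=\psi(\psi(s\xi))/s$, where $s=\psi(1)$.
\begin{itemize}
\item[(F1)] The operator $R$ is analytic near Feigenbaum's function $g=Rg$. This fixed point is hyperbolic, with the single unstable eigenvalue $\delta_F$.
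\item[(F2)] The renormalizations of the quadratic family cross the stable manifold of $g$ transversally. Suitably restricted, they converge to the local unstable manifold.
\item[(F3)] Along the real quadratic family and along the unstable manifold, the attracting cycles of period $2^j$ succeed one another through non-degenerate supercritical doublings.
\end{itemize}
Let $g^{-1}$ be the branch that sends $s=g(1)\approx-0.40$ to $1$. The maps $s\xi$, $g(s\xi)$ and $g^{-1}(s\xi)$ send $[-1,1]$ into itself, with derivatives of modulus less than one. So they send $\Omega$ compactly into itself, if $\Omega$ is a small $\varepsilon$-neighbourhood.

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: renormalization squares the thickness.} Let $F=(U,V)$ be defined for $\xi\in\Omega$ and $\|v\|<1$, with $\|V\|\le\frac12$ and small thickness $\vartheta$. Suppose that $\psi=U(\cdot,0)$ is normalized and close to $g$.

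Put $T(\xi,v)=(U(\xi,v),v)$. On the branch near $g^{-1}$, this map has an inverse $T^{-1}(\xi,v)=(\theta(\xi,v),v)$, defined for $\xi$ near the closure of $s\Omega$, with $\|D_v\theta\|\le C\vartheta$. Then
\[
F\circ T^{-1}(\xi,v)=(\xi,\tilde V(\xi,v)),\qquad\tilde V(\xi,v)=V(\theta(\xi,v),v).
\]
Cauchy's estimate for $\partial_\xi V$ gives $\|D_v\tilde V\|\le C\vartheta$. Consequently
\[
T\circ F^2\circ T^{-1}(\xi,v)=T\big(F(\xi,\tilde V(\xi,v))\big)
\]
has thickness at most $C\vartheta^2$. Its first component is $\psi(\psi(\xi))+O(\vartheta)$, and its second has norm at most $\frac12$.

An affine change of $\xi$, within $O(\vartheta)$ of $\xi\mapsto s\xi$, restores the normalization. We obtain a map of the same class, conjugate to a restriction of $F^2$, with
\begin{equation}\label{step}
\psi_{\rm new}=R\psi+O(\vartheta),\qquad\vartheta_{\rm new}\le C\vartheta^2 .
\end{equation}
The construction is holomorphic in parameters and preserves reality.

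\emph{Step 2: scaling of the parameter.} Use coordinates $(u,w)$ centred at $g$, along the unstable and stable eigenspaces, with a norm in which the stable part of $DR(g)$ contracts. By (F2), a fixed number $j_0$ of ordinary renormalizations brings \eqref{thin} into the class of Step 1. The functions $\psi$ then form a graph $w=w_0(u)$ over a small disc $|u|<\varrho$, close to the unstable manifold. The parameter is a univalent function $\mu=\mu^{(0)}(u)$, and the thickness $\vartheta_0$ is as small as we wish.

Now iterate Step 1, and call the resulting families $F_j$. By \eqref{step}, $C\vartheta_j\le(C\vartheta_0)^{2^j}$. Each step is the graph transform of $R$, which is a contraction by (F1), plus a holomorphic error $O(\vartheta_j)$. The graphs $w_j$ therefore stay close to the unstable manifold and converge to it exponentially.

Successive coordinates are related by $u_j=K_j(u_{j+1})$. The maps $K_j$ are univalent contractions of the disc into $|u|<\varrho/2$. They converge exponentially to a map $K$ with $K(0)=0$ and $K'(0)=1/\delta_F$. Thus
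\[
\mu^{(j)}=\mu^{(0)}\circ K_0\circ\dots\circ K_{j-1}
\]
converges to a constant $\mu_\infty$.

By the chain rule, $\delta_F^j\,d\mu^{(j)}/du$ is the product of $d\mu^{(0)}/du$ and the factors $\delta_FK_i'(u_{i+1})$, $i<j$. These factors are $1+O(e^{-ci}+e^{-c(j-i)})$. Those with $i\le j/2$ have a product that tends to a non-zero constant. The product of the others tends to $Y'(u)$, where $Y=\lim\delta_F^jK^j$ is the univalent linearizing coordinate of $K$. The point at which $\mu^{(j)}=\mu_\infty$ tends to $0$. Integrating from that point gives
\begin{equation}\label{scal}
\delta_F^j\big(\mu^{(j)}(u)-\mu_\infty\big)\to c_*Y(u),\qquad c_*\ne0 .
\end{equation}

\emph{Step 3: the bifurcations.} By (F3), some real segment of the unstable manifold in $|u|<\varrho/2$ contains two consecutive doublings, at $u^\flat\ne0$ and $K(u^\flat)$. The cycle born at the first is attracting until the second.

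For a cycle of $F_j$ of a fixed period, the coordinate $v$ can be eliminated by the contraction principle. The remaining equation for $\xi$, and the leading multiplier near $\pm1$, differ from those of $\psi_j$ by holomorphic terms $O(\vartheta_j)$. The rest of the spectrum is small. Both doublings are non-degenerate, so they persist for every $F_j$, together with the attracting branch between them. The first occurs at a point $u_j^\flat\to u^\flat$.

The branches at successive levels join up, because the continuation of a non-degenerate doubling is unique. The finitely many earlier doublings persist from the quadratic family in the same way. Finally, \eqref{scal} gives
\[
\mu^{(j)}(u_j^\flat)-\mu_\infty\sim c_*Y(u^\flat)\,\delta_F^{-j},\qquad Y(u^\flat)\ne0 ,
\]
and $a$ is affine in $\mu$.
\end{proof}

\subsection{Intermittence}

Each of these windows also contains the type-I scenario of Pomeau and Manneville \cite{PM}.

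\begin{theorem}\label{T5}
For $p$ and $N$ as in Theorem \ref{T4}, there is an amplitude $a_I$ at which a cycle of period $3p$ is born in a non-degenerate saddle-node bifurcation. For $a$ slightly above $a_I$, orbits that pass through the channel left by this cycle stay there for
\[
(C+o(1))\,(a-a_I)^{-1/2}
\]
half periods, where $o(1)$ refers to $a\to a_I$. There are orbits with infinitely many such laminar phases, separated by bursts.
\end{theorem}

\begin{proof}
The family $\mu-\xi^2$ has a non-degenerate saddle-node of period three at $\mu=7/4$. One of its points is $\xi_I\approx0.055$. As in Step 3 above, the bifurcation persists for $F_\mu$, at some $\mu_I$ near $7/4$.

On the one-dimensional centre manifold \cite{Iooss}, in a local coordinate, $F_\mu^3$ is
\[
\xi\mapsto\xi+\alpha_1(\mu_I-\mu)+\alpha_2\xi^2+\cdots,\qquad\alpha_1,\alpha_2>0 .
\]
For $\mu<\mu_I$, the passage through a fixed small neighbourhood takes $(\pi+o(1))/\sqrt{\alpha_1\alpha_2(\mu_I-\mu)}$ iterations. Nearby orbits follow orbits on this manifold along the stable fibres, which gives the stated duration.

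It remains to show reinjection. Let $q(\xi)=7/4-\xi^2$, and let $d\approx0.65$ solve $q(d)=\sqrt7/2$. On $[\xi_I,d]$ the map $q^3$ is increasing, has no fixed point other than $\xi_I$, and sends $d$ to $7/4$. Hence a fundamental domain $J_{\rm out}$ on the exit side of $\xi_I$ is mapped by an iterate of $q$ onto $[d,7/4]$. The next iterate is $[-21/16,\sqrt7/2]$, which contains $\xi_I$ in its interior.

Let $J_{\rm in}$ consist of several consecutive fundamental domains on the entrance side. The covering just found takes a fixed number of steps, so it persists: a fixed iterate of $F_\mu$ stretches any path crossing $J_{\rm out}$ across $J_{\rm in}$. For $\mu$ slightly below $\mu_I$, a path crossing $J_{\rm in}$ is carried through the channel. It still spans several fundamental domains on leaving, so one of its iterates crosses $J_{\rm out}$. Nested subpaths give an orbit that repeats this sequence forever.
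\end{proof}

\subsection{Symmetry of the system}

The map $P$ includes the reflection $\tau\mapsto-\tau$. A fixed point therefore describes identical macropulses, emitted alternately at the two turning points. The intensity has frequency $2f$, while the position of the light has frequency $f$. More generally, cycles of odd period are symmetric, and cycles of even period give mirror pairs of solutions.

The breaking of this symmetry has a closed-form threshold. The fixed point of \eqref{limit} satisfies $(1-\lambda)z=e^{\nu-z}$, and its multiplier is $\lambda-(1-\lambda)z$. This equals $-1$ at $z=\coth(\Gamma/2)$, that is, at
\[
\nu_1=\coth(\Gamma/2)+\ln(1+e^{-\Gamma}).
\]
With $w=e^{\nu-z}$, the Schwarzian derivative of $\phi_\nu$ is $-w(\lambda+w/2)/(\lambda-w)^2<0$, so the doubling is supercritical. By Theorem \ref{T3}, the pulses at the two turning points become unequal at
\[
X=X_N-\frac{\nu_1+o(1)}{N|A'|}.
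\]

\section{Conclusion}

Under a strong modulation of the detuning, the optical cavity empties twice per period, and only the energy spread carries information from one macropulse to the next. For the full pass-to-pass model, this yields an attractor of stroboscopic dimension at most $1+o(1)$ and chaos on an interval of amplitudes. It also yields an explicit return map near extinction, with complete Feigenbaum cascades and type-I intermittence. The low dimension and the logistic-like bifurcation diagram reported in \cite{Bruni} are thus theorems in this regime.

The results have three limits. They are asymptotic, and the constants $b_1$, $C_1$, $\eta$ and the required size of $N$ have not been evaluated, so the particular parameter values of Super-ACO are not certified. The cascade simulated in \cite{Bruni} at weak modulation, $X\approx1$, lies outside the range treated. Finally, the positive Lyapunov exponent is proved for an invariant measure on the attractor, and we do not claim that this measure describes typical initial conditions.

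\end{document}
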